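# The energy criterion for Stokes waves by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dyachenko and Pelinovsky proved that the zero eigenvalue of the co-periodic stability problem for a deep-water Stokes wave has algebraic multiplicity at least six exactly at the critical points of the momentum, or equivalently of the energy. Their proof constructs Jordan chains level by level. We give a shorter proof, consisting of a dimension count and one linear computation. The argument needs neither an even profile nor their nondegeneracy assumption, so it yields a criterion for every smooth wave. We also derive their normal form for the bifurcating eigenvalues from the implicit function theorem.

## 1. Introduction

### The theorem

Functions are $2\pi$-periodic, and real unless stated otherwise. Put $\langle f,g\rangle=\frac1{2\pi}\int_0^{2\pi}fg\,du$. Let $\mathcal H$ be the Hilbert transform, with symbol $i\operatorname{sgn}n$, and let $K=-\mathcal H\partial_u$, with symbol $|n|$.

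A *wave* is a pair $(\eta,c)$, with $\eta$ smooth and nonconstant and $c>0$, that solves Babenko's equation
$$
c^2K\eta=\eta+\eta K\eta+\tfrac12K(\eta^2). \tag{1}
$$
Its momentum and energy are
$$
P=c\langle K\eta,\eta\rangle,\qquad
E=\tfrac12c^2\langle K\eta,\eta\rangle+\tfrac12\langle\eta^2,1+K\eta\rangle .
$$
Define
$$
Lv=c^2Kv-(1+K\eta)v-\eta Kv-K(\eta v),
$$
$$
Mv=(1+K\eta)v+\eta'\mathcal Hv,\qquad M^*w=(1+K\eta)w-\mathcal H(\eta'w).
$$
The operator $L$ is the linearization of (1), so $L\eta'=0$.

The co-periodic stability problem of [DP] is $Kw=\lambda Mv$, $Lv=\lambda(M^*w-2c\mathcal Hv)$. With $x=(v,w)$, we write it as
$$
Sx=\lambda Jx,\qquad
S=\begin{pmatrix}L&0\\0&-K\end{pmatrix},\qquad
J=\begin{pmatrix}-2c\mathcal H&M^*\\-M&0\end{pmatrix}. \tag{2}
$$
On $Y=L^2\times L^2$, the operator $S$ is symmetric with domain $X=H^1\times H^1$, and $J$ is bounded and skew-symmetric. The *generalized null space* $G$ is the span of all vectors in Jordan chains $Sx_0=0$, $Sx_{j+1}=Jx_j$.

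The two assumptions of [DP] contain the following hypothesis. We omit their small-amplitude condition, which is not needed.

**(A)** The map $c\mapsto\eta\in H^1$ is a continuous family of even waves on an open interval, and $\ker L=\mathbb R\eta'$ at the speed under consideration.

**Theorem 1** ([DP, Theorem 1]). *Under* (A),
$$
\dim G\ge6\iff P'(c)=0\iff E'(c)=0 .
$$
*When these conditions fail, $\dim G=4$.*

### Previous work

Tanaka [Ta] found numerically that stability changes at the maximum of the energy. Saffman [Sa] explained this by a formal computation of generalized eigenvectors in Zakharov's Hamiltonian formulation.

Sato and Yamada [SY] observed that evenness of the multiplicity makes the last generalized eigenvector, and the symmetry of the profile, unnecessary. They obtain evenness from the characteristic polynomial of the linearized system, treated as a matrix, and they assume geometric multiplicity one. Problem (2) is infinite-dimensional and has geometric multiplicity at least two.

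The rigorous proof for (2) is due to Dyachenko and Pelinovsky [DP]. It solves three successive inhomogeneous systems, evaluates a $2\times2$ solvability matrix, and tracks parities along the chain. Dyachenko, Marangell and Pelinovsky [DMP] treat separately the extrema of the speed, where (A) fails. Aghayev, Byrnes and Pelinovsky [ABP] extend the criterion to finite depth.

### What is new

Call $(v,\gamma)\in H^1\times\mathbb R$ a *variation* of the wave if it solves the linearization of (1) in $(\eta,c)$:
$$
Lv+2c\gamma K\eta=0. \tag{3}
$$
It is *trivial* if it is a multiple of the translation $(\eta',0)$. The derivative of $P$ in the direction $(v,\gamma)$ is
$$
\delta P=2c\langle K\eta,v\rangle+\gamma\langle K\eta,\eta\rangle .
$$
The derivative $\delta E$ is defined in the same way.

**Theorem 2.** *Let $(\eta,c)$ be any wave. If it has a nontrivial variation with $\delta P=0$, then $\dim G\ge6$. Otherwise $\dim G=4$. Moreover, $\delta E=c\,\delta P$ for every variation.*

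The contribution of this note is Theorem 2, which assumes nothing about parity or $\ker L$, and its short proof in Sections 2 and 3. Theorem 1 follows at once. Of the three systems in [DP], only the first appears, and a dimension count replaces the other two.

The count uses two classical finite-dimensional ideas: the generalized null space of a Hamiltonian matrix is symplectic [Wi], and symmetries can be removed by symplectic reduction [MW]. The idea of exploiting evenness is from [SY]. Our observation is that the Fredholm alternative alone makes all this rigorous for (2). No determinant, resolvent or spectral projection is needed.

### Background facts

Like the proof in [DP], ours rests on three routine facts.

* **(F1)** For every wave, $J$ is invertible on $Y$.
* **(F2)** For every wave, $\operatorname{Ran}S=(\ker S)^\perp$.
* **(F3)** Under (A), the map $c\mapsto\eta\in H^1$ is smooth, indeed analytic, near the given speed.

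In [DP], invertibility, the Fredholm alternative and smoothness are quoted or used without proof. We prove (F1)–(F3) in Section 4, so the paper relies only on textbook results. Section 5 proves the second theorem of [DP].

## 2. The dimension count

In this section $Y$ is any real Hilbert space. The operator $S$ is symmetric with domain $X$, the operator $J$ is bounded and skew-symmetric, and (F1) and (F2) hold. Put
$$
T=J^{-1}S,\qquad N=\ker T=\ker S,\qquad \omega(x,y)=\langle Jx,y\rangle .
$$
Then $G=\bigcup_n\ker T^n$, the form $\omega$ is skew, and
$$
\omega(Tx,y)=\langle Sx,y\rangle=-\omega(x,Ty)\qquad(x,y\in X). \tag{4}
$$

**Lemma 3.** *Let $V\subset N$ be a subspace of finite dimension $d$ on which $\omega$ vanishes. If some $x\in X\setminus V$ satisfies*
$$
Tx\in V,\qquad \omega(V,x)=0, \tag{5}
$$
*then $\dim G\ge2d+2$. Otherwise $\dim G=2d$.*

*Proof.* The space $V^\omega=\{x\in G:\omega(V,x)=0\}$ contains $V$, and it is $T$-invariant by (4). Every solution of (5) lies in $V^\omega$. Conversely, if $y\in V^\omega\setminus V$, the last of $y,Ty,T^2y,\dots$ outside $V$ solves (5). So (5) has a solution outside $V$ if and only if $V^\omega\ne V$.

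If $\dim G=\infty$, then $V^\omega\ne V$, since $V^\omega$ has codimension at most $d$ in $G$. The lemma holds in this case.

Let $\dim G<\infty$. We claim that $\omega$ is nondegenerate on $G$. By (F2), a vector $x\in G$ has the form $Ty$ if and only if $Jx\perp N$, and then $y\in G$. Thus
$$
TG=\{x\in G:\omega(x,N)=0\}.
$$
By rank–nullity, $TG$ has codimension $\dim N$ in $G$. Hence the map $k\mapsto\omega(\cdot,k)|_G$ is injective on $N$. In other words, the radical $Z=\{z\in G:\omega(G,z)=0\}$ meets $N$ only in $0$. By (4), $TZ\subset Z$. So $T$ is both injective and nilpotent on $Z$, which forces $Z=0$.

Nondegeneracy implies that $\dim G$ is even and equals $d+\dim V^\omega$. It is therefore $2d$ if $V^\omega=V$, and at least $2d+2$ otherwise. ∎

## 3. Proof of the criterion

*Proof of Theorem 2.* Let $V\subset\ker S$ be spanned by $e_1=(\eta',0)$ and $e_2=(0,1)$. Since $\mathcal H\eta'=-K\eta$, the definitions give $M\eta'=\eta'$ and $M^*1=1+2K\eta=-L1$. Hence
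$$
Je_1=(2cK\eta,\,-\eta'),\qquad Je_2=(1+2K\eta,\,0)=(-L1,\,0). \tag{6}
$$
In particular $\omega(e_1,e_2)=-\langle\eta',1\rangle=0$, so Lemma 3 applies with $d=2$. It remains to solve (5).

For $x=(v,w)$, the equation $Tx=-\gamma e_1+\beta e_2$ reads
$$
Lv+2c\gamma K\eta=\beta(1+2K\eta),\qquad Kw=-\gamma\eta'. \tag{7}
$$
The mean of the first equation gives $\beta=\langle Lv,1\rangle$. The second equation says $w=-\gamma\mathcal H\eta+\mathrm{const}$. By (6),
$$
\omega(e_2,x)=-\langle L1,v\rangle=-\beta,\qquad
\omega(e_1,x)=2c\langle K\eta,v\rangle+\gamma\langle\eta',\mathcal H\eta\rangle=\delta P .
$$
So the solutions of (5) are exactly the vectors $(v,-\gamma\mathcal H\eta+\mathrm{const})$ for which $(v,\gamma)$ is a variation with $\delta P=0$. Such a vector lies in $V$ if and only if the variation is trivial. Lemma 3 gives the statement about $\dim G$.

Finally, by (1),
$$
\delta E=c\gamma\langle K\eta,\eta\rangle+\big\langle c^2K\eta+\eta+\eta K\eta+\tfrac12K(\eta^2),\,v\big\rangle=c\,\delta P. \qquad ∎
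$$

*Proof of Theorem 1.* By (F3) we may differentiate (1) in $c$, so $(\partial_c\eta,1)$ is a variation. Since $\ker L=\mathbb R\eta'$, the variations are the pairs $\gamma(\partial_c\eta,1)+\alpha(\eta',0)$, and the nontrivial ones are those with $\gamma\neq0$. As $P$ is translation invariant, $\delta P=\gamma P'(c)$. Theorem 2 now gives the criterion, together with $E'(c)=cP'(c)$. ∎

**Remark.** Theorem 2 also covers the waves excluded by (A). Suppose, for example, that $\ker L$ has a basis $\eta',v_0$.

* If $\langle K\eta,v_0\rangle\ne0$, pairing (3) with $v_0$ forces $\gamma=0$, and then $\delta P=0$ forces $v\in\mathbb R\eta'$. So $\dim G=4$. This is the fold studied in [DMP].
* If $\langle K\eta,v_0\rangle=0$, then $(v_0,0)$ is a nontrivial variation with $\delta P=0$. So $\dim G\ge6$.

## 4. Proof of the background facts

Nothing in this section is new. The passage from (1) to Bernoulli's law is the usual Riemann–Hilbert argument (see [BDT]), and the inverse of $M$ is given in [DS].

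Call a complex $L^2$ function *holomorphic* if it has no positive Fourier modes. The product of two such functions, one of them smooth, is holomorphic, and its mean is the product of the means. A real holomorphic function is constant. Hence $Cf=if-\mathcal Hf$ maps real $L^2$ bijectively onto the space $\mathcal O$ of holomorphic functions with purely imaginary mean. Its inverse is $\operatorname{Im}$.

Put $a=c^2-2\eta$ and $W=1+C\eta'=1+K\eta+i\eta'$. Then
$$
a\overline W=c^2-C(a\eta').
$$
Indeed, the imaginary parts agree. Equality of the real parts reads $a(1+K\eta)=c^2-c^2K\eta+K(\eta^2)$, which is (1).

Since $\eta'$ and $a\eta'$ are derivatives, $W$ and $a\overline W$ are holomorphic with means $1$ and $c^2$. Their product is real, so we obtain Bernoulli's law $a|W|^2=c^2$. Therefore $a>0$, and $1/W=a\overline W/c^2$ is smooth and holomorphic with mean $1$.

*Proof of* (F1). We have
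$$
Mv=\operatorname{Im}(\overline W\,Cv)=|W|^2\operatorname{Im}(Cv/W),
$$
and division by $W$ is a bijection of $\mathcal O$. So $M$ is invertible on $L^2$. Hence so is $M^*$, and the block form (2) shows that $J$ is invertible. ∎

*Proof of* (F2). Write $L=aK-[K,\eta]-(1+K\eta)$. The commutator has Fourier matrix $(|n|-|m|)\hat\eta_{n-m}$, so its norm on $L^2$ is at most $\sum_k|k\hat\eta_k|<\infty$. Thus $L:H^1\to L^2$ is a compact perturbation of the isomorphism $a(K+1)$, and it is Fredholm of index zero. The same holds for $K$, hence for $S$. By symmetry $\operatorname{Ran}S\subset(\ker S)^\perp$, and both spaces have codimension $\dim\ker S$. ∎

*Proof of* (F3). Under (A), $L$ preserves parity and its kernel consists of odd functions. By (F2), it is an isomorphism from even $H^1$ onto even $L^2$. Equation (1) is given by a continuous polynomial map $H^1\times\mathbb R\to L^2$ that preserves evenness. The analytic implicit function theorem gives a locally unique analytic branch of even solutions. By continuity, it coincides with the given family. ∎

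## 5. The bifurcating eigenvalues

Theorem 2 of [DP] describes the eigenvalues that leave the origin at a critical point of $P$. It is obtained there by a fourth-order Puiseux expansion, whose justification is referred to the literature. A Lyapunov–Schmidt reduction in the variable $\lambda^2$ proves it directly.

Assume (A) at $c_0$, with $P'(c_0)=0$. Let $\Pi$ be the orthogonal projection of $Y$ onto $V=\operatorname{span}(e_1,e_2)$. By (F3), the operators $S,J:X\to Y$, the projection $\Pi$ and the vectors (6) depend analytically on $c$. By (F2), $S+\Pi:X\to Y$ is invertible at $c_0$, and hence for nearby $c$. Put
$$
R=(S+\Pi)^{-1}(I-\Pi),\qquad U=RJ .
$$
Then $U$ is bounded on $X$ and analytic in $c$. Since $S\Pi=0$ and $\Pi S=0$, the vector $Rf$ is the unique solution $x\perp V$ of $Sx=(I-\Pi)f$. From (7),
$$
Ue_1=(-\partial_c\eta,\ \mathcal H\eta),\qquad Ue_2=(-1,\ 0). \tag{8}
$$
At $c_0$, the vectors $U^2e_1$ and $U^3e_1$ are those denoted $(\tilde v_2,\tilde w_2)$ and $(\tilde v_3,\tilde w_3)$ in [DP]. They solve the same equations with the same orthogonality conditions. So the coefficient defined in [DP] is
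$$
\mathcal B=\langle\eta',\tilde w_3\rangle-2c_0\langle K\eta,\tilde v_3\rangle=-\langle Je_1,U^3e_1\rangle\big|_{c=c_0}.
$$

**Theorem 4.** *Assume* (A) *at $c_0$, with $P'(c_0)=0$ and $\mathcal B\ne0$. For $c$ near $c_0$, the eigenvalues of (2) in a fixed small disc about the origin are exactly $0$ and $\pm\sqrt{\mu(c)}$, where $\mu$ is real analytic and*
$$
\mu(c)=-\frac{P'(c)}{\mathcal B}\,\big(1+O(c-c_0)\big).
$$
*In particular, the pair is real if $\mathcal BP''(c_0)(c-c_0)<0$ and purely imaginary if $\mathcal BP''(c_0)(c-c_0)>0$.*

The last sentence is [DP, Theorem 2]. The formula for $\mu$ also holds when $P''(c_0)=0$.

*Proof.* Complexify the spaces and extend $\langle\cdot,\cdot\rangle$ bilinearly. The equation $Sx=f$ holds if and only if $\Pi f=0$ and $x-Rf\in V$. So for small $\lambda\neq0$, problem (2) is equivalent to
$$
x=\sum_{k\ge0}\lambda^kU^ke\ \text{ for some }e\in V,\qquad \langle Je_1,x\rangle=\langle Je_2,x\rangle=0 .
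$$
The orthogonal involution $(v(u),w(u))\mapsto(v(-u),-w(-u))$ commutes with $S$, anticommutes with $J$, and equals $-I$ on $V$. It therefore fixes $Je_i$ and multiplies $U^ke_j$ by $(-1)^{k+1}$. Hence $\langle Je_i,U^ke_j\rangle=0$ for even $k$.

It follows that a small $\lambda\ne0$ is an eigenvalue if and only if $\Delta(\lambda^2,c)=0$. Here $\Delta$ is the determinant of the analytic $2\times2$ matrix
$$
D_{ij}(\mu,c)=-\sum_{k\ge0}\mu^k\langle Je_i,U^{2k+1}e_j\rangle .
$$
By (8) and the formulas for $\omega(e_i,x)$ after (7), we have $D(0,c)=\operatorname{diag}(P'(c),1)$. Therefore
$$
\Delta(0,c)=P'(c),\qquad \partial_\mu\Delta(0,c_0)=\partial_\mu D_{11}(0,c_0)=\mathcal B\neq0 .
$$
By the implicit function theorem, the zeros of $\Delta$ near $(0,c_0)$ form an analytic graph $\mu=\mu(c)$ with $\mu(c_0)=0$. The function $\mu$ is real because $\Delta$ has real coefficients. Finally,
$$
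0=\Delta(\mu(c),c)=P'(c)+\mu(c)\big(\mathcal B+O(c-c_0)\big),
$$
which is the stated formula. ∎

The positivity of $\mathcal B$ at the first two extrema of the energy is a numerical finding of [DP]. It is not part of their theorems, and we do not prove it.
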